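\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[text={6.5in,9in},centering]{geometry}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{Remark}[Lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\hwell}{\hat{w}_{\ell}}

\begin{document}

\title[Rapid convergence to bar states]{Rapid convergence to quasi-stationary bar states: a short proof from the energy identity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The bar states are explicit solutions of the two-dimensional Navier-Stokes equation on the torus whose lifetime is of order $1/\nu$, where $\nu$ is the viscosity. Beck and Wayne proved that, once a nonlocal term is removed from the linearization about a bar state, perturbations with no shear component decay in a weighted $H^1$ norm on the much shorter time scale $1/\sqrt{\nu}$. We give a short, self-contained proof of their theorem, in the same norm and with explicit constants. The two weighted terms of the norm obey a closed pair of equations. Combining these equations with cubic polynomials in time bounds the norm by the energy recently dissipated, and the theorem follows by iteration. No hypocoercivity functional, resolvent estimate or stochastic representation is used.
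\end{abstract}

\maketitle

\section{Introduction}

A slightly viscous two-dimensional fluid often organizes itself quickly into a simple pattern, which then persists until viscosity removes it. For the vorticity equation
\[
\partial_t \omega = \nu \Delta \omega - {\bf u}\cdot \nabla \omega, \qquad {\bf u} = (-\partial_y \Delta^{-1}\omega, \partial_x \Delta^{-1}\omega),
\]
on $\T^2$, where $\T = \mathbb{R}/2\pi\mathbb{Z}$, one such pattern is the bar state, or Kolmogorov flow, $\omega = a e^{-\nu t}\cos x$. Its amplitude $a \neq 0$ is a real number that we fix throughout. To first order, a perturbation $w$ of this state evolves by
\begin{equation}\label{E:full}
\partial_t w = \nu \Delta w - a e^{-\nu t} (\sin x)\, \partial_y (1+\Delta^{-1}) w .
\end{equation}
Beck and Wayne \cite{BW} omitted the nonlocal term and studied
\begin{equation}\label{E:approx}
\partial_t w = \nu \Delta w - a e^{-\nu t} (\sin x)\, \partial_y w .
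\end{equation}
Their main theorem says that, for times up to order $1/\nu$, solutions with zero average in $y$ decay like $e^{-c\sqrt{\nu}\,t}$ in a weighted $H^1$ norm. They therefore disappear long before the bar state does.

Our goal is to give a simple proof of this result, which is Theorem \ref{T:main} below. For each Fourier mode $f$ in $y$, the squared norm of \cite{BW} has the form $\|f\|^2+\|p\|^2+\|q\|^2$, where $p$ is a multiple of $\partial_x f$ and $q$ is a multiple of $(\cos x) f$. If the equation is written as $Df=0$ in a suitable time variable, then
\[
Dp = q, \qquad |Dq| \le 2|a|\,|p| .
\]
Thus $p$ behaves like a solution of a second order linear ordinary differential equation with bounded coefficients. For such an equation, the solution and its derivative at one instant are bounded by the integral of the absolute value of the solution over the preceding unit of time. In our case that integral is controlled by the energy which $f$ has just lost. Since $p$ and $q$ together control $f$, a fixed fraction of the energy must be lost in every unit of time.

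There are by now several approaches to estimates of this kind. The proof in \cite{BW} uses Villani's hypocoercivity \cite{Villani}, in the form developed by Gallagher, Gallay and Nier \cite{GGN}. Bedrossian and Coti Zelati \cite{BCZ} extended the method to general steady shear flows. Wei and Zhang \cite{WZ} introduced time weights and treated the full equation \eqref{E:full}, for which see also \cite{IMM,WZZ}. Time-weighted functionals were applied to unsteady shears by Coble and He \cite{CH}, and were recently localized by He \cite{He}. Decay in Lebesgue norms has also been derived from resolvent bounds, for steady flows \cite{Wei}, from H\"ormander's method \cite{ABN}, from Malliavin calculus \cite{Villringer}, and from Girsanov's theorem \cite{GLM}.

The most elementary earlier proofs that we know for \eqref{E:approx} are the hypocoercive ones. They differentiate a functional with four terms, one of them an indefinite cross term, and then tune three coefficients so that the errors are absorbed, partly by the higher order quantities $\|\partial_x^2 f\|^2$ and $\|(\cos x)\partial_x f\|^2$. These steps are absent here. We use a single energy identity, two commutators and one further integration by parts, and we quote no result beyond Gronwall's inequality and the solvability of \eqref{E:approx}.

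Several ingredients come from earlier work. The norm, and with it the quantities $p$ and $q$, is that of \cite{BW}. Measuring the energy lost in a time window and iterating is the strategy of \cite{CKRZ,ABN}. Combinations of $p$ and $q$ with time-dependent coefficients appear in the vector field method \cite{CZ,CDG}, where they are used together with hypocoercivity to prove mixing estimates. Bounding $Dp$ by $p$ and $D^2p$ is in the spirit of Landau's inequality and its version for contraction semigroups \cite{KR}. Our last integration by parts is the usual commutator proof of the uncertainty principle; a localized form is in the appendix of \cite{He}. The step that we have not found elsewhere is to let the coefficients of the vector field vanish at the start of the window, so that the dissipation alone controls the whole norm at its end.

In \S\ref{S:modes} we remove the modes that cannot decay rapidly. The theorem is stated and proved in \S\ref{S:decay}, and \S\ref{S:discussion} comments on the scope of the argument.

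\section{Anomalous modes}\label{S:modes}

Write $w = \sum_{\ell\in\mathbb{Z}} \hwell(x,t)e^{i\ell y}$. Equation \eqref{E:approx} splits into the independent equations
\begin{equation}\label{E:mode}
\partial_t \hwell = \nu(\partial_x^2-\ell^2)\hwell - i a \ell e^{-\nu t}(\sin x)\hwell .
\end{equation}
For $\ell=0$ this is the heat equation, and its solution $e^{-\nu t}\cos x$ decays no faster than the bar state. Such modes are called anomalous in \cite{BW}. The condition $\hat w_0=0$ excludes them and is preserved by the evolution, so we impose it from now on.

\section{Rapid decay via the energy identity}\label{S:decay}

Let $\|\cdot\|$ and $(\cdot,\cdot)$ be the norm and inner product of $L^2(\T)$. Following \cite{BW}, let $C^\ell$ be multiplication by $-ia\ell e^{-\nu t}\cos x$, and let $X$ consist of those $w\in L^2(\T^2)$ with $\hat w_0=0$ for which
\begin{equation}\label{E:X}
\|w\|_X^2 = \sum_{\ell\neq0}\left[ \|\hwell\|^2 + \sqrt{\frac{\nu}{|\ell|}}\,\|\partial_x\hwell\|^2 + \frac{1}{\sqrt{\nu}\,|\ell|^{3/2}}\|C^\ell\hwell\|^2\right]
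\end{equation}
is finite. In $\|w(t)\|_X$, the operator $C^\ell$ is evaluated at time $t$.

\begin{Theorem}\label{T:main}
Let $a\neq0$ and $\tau>0$. There are constants $K,M>0$, depending only on $a$ and $\tau$, with the following property. For all $0<\nu\le1$, $T\in[0,\tau/\nu]$ and $w^0\in X$, the solution of \eqref{E:approx} with $w(0)=w^0$ obeys
\[
\|w(t)\|_X^2 \le K e^{-M\sqrt{\nu}\,t}\|w^0\|_X^2, \qquad 0\le t\le T .
\]
\end{Theorem}

\begin{Remark}
This is \cite[Theorem 1]{BW}, with ``$\nu$ sufficiently small'' replaced by $\nu\le1$. If one prefers to freeze $C^\ell$ at $t=0$ in the norm, the estimate remains true with $Ke^{2\tau}$ in place of $K$.
\end{Remark}

The proof occupies the rest of this section. Fix $\ell\ne0$ and set
\[
h=\sqrt{\nu/|\ell|}\le 1,\qquad s=\sqrt{\nu|\ell|}\,t,\qquad b(s)=(\sgn\ell)\,a e^{-hs}.
\]
Since $hs=\nu t$, the times of interest are $0\le s\le\tau/h$, and for these $|a|e^{-\tau}\le|b|\le|a|$. Let $f$ denote $\hwell$ as a function of $x$ and $s$. Then \eqref{E:mode} reads
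\[
Df=0,\qquad D=\partial_s-h(\partial_x^2-\ell^2)+\frac{ib}{h}\sin x ,
\]
and the $\ell$th summand of \eqref{E:X} is exactly
\[
E=\|f\|^2+\|p\|^2+\|q\|^2,\qquad p=h^{1/2}\partial_xf,\qquad q=-ih^{-1/2}b(\cos x)f .
\]
We may assume that $f$ is smooth, because the final estimate for $E$ extends to data in $H^1(\T)$ by linearity and density.

\subsection{The energy identity}

For every smooth $u(x,s)$, periodic in $x$, integration by parts gives
\begin{equation}\label{E:energy}
\frac12\frac{d}{ds}\|u\|^2+h\|\partial_xu\|^2+h\ell^2\|u\|^2=\Re(Du,u).
\end{equation}
We use this in two ways. Taking $u=f$, we get
\begin{equation}\label{E:loss}
2\int_{s_0}^{s_1}\|p\|^2\,ds\le\|f(s_0)\|^2-\|f(s_1)\|^2,\qquad s_0\le s_1 .
\end{equation}
In particular, $\|f\|$ is nonincreasing. For general $u$ we have $\frac{d}{ds}(\|u\|^2+\epsilon)^{1/2}\le\|Du\|$ for every $\epsilon>0$, and so
\begin{equation}\label{E:duhamel}
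\|u(s_1)\|\le\|u(s_0)\|+\int_{s_0}^{s_1}\|Du\|\,ds,\qquad s_0\le s_1 .
\end{equation}

\subsection{The equations for $p$ and $q$}

\begin{Lemma}\label{L:pq}
We have $Dp=q$ and $Dq=-2ib(\sin x)p$.
\end{Lemma}

\begin{proof}
Differentiating $Df=0$ in $x$ gives $D\partial_xf=-ih^{-1}b(\cos x)f$, which is the first identity. The function $m=b\cos x$ satisfies $m_s=hm_{xx}$. Hence
\[
D(mf)=(m_s-hm_{xx})f-2hm_x\partial_xf=2hb(\sin x)\partial_xf ,
\]
and multiplying by $-ih^{-1/2}$ gives the second.
\end{proof}

\subsection{Estimate on the time evolution of $E$}

The main step is the following comparison of $E$ with the energy lost in the preceding unit of time.

\begin{Proposition}\label{P:window}
Let $\Lambda=(6+2|a|)^2(2+3a^{-2}e^{2\tau})$. For $1\le s\le\tau/h$,
\begin{equation}\label{E:window}
E(s)\le\Lambda\left(\|f(s-1)\|^2-\|f(s)\|^2\right).
\end{equation}
\end{Proposition}

We first deduce the theorem from it. Put $M=\log(1+1/\Lambda)$. Since $\|f\|^2\le E$, inequality \eqref{E:window} gives $\|f(s)\|^2\le e^{-M}\|f(s-1)\|^2$. Therefore $\|f(n)\|^2\le e^{-Mn}\|f(0)\|^2$ for all integers $0\le n\le\tau/h$. Using \eqref{E:window} once more, and taking $n=\lfloor s-1\rfloor> s-2$, we obtain
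\begin{equation}\label{E:long}
E(s)\le\Lambda\|f(s-1)\|^2\le\Lambda\|f(n)\|^2\le\Lambda e^{2M}e^{-Ms}\|f(0)\|^2,\qquad 1\le s\le\tau/h .
\end{equation}

For $s\le1$, let $N=\|p\|+\|q\|$. By \eqref{E:duhamel} and Lemma \ref{L:pq}, $N(s)\le N(0)+(1+2|a|)\int_0^sN$. Gronwall's inequality gives $N(s)\le e^{1+2|a|}N(0)$, and hence $E(s)\le2e^{2+4|a|}E(0)$.

With $K=e^{2M}\max\{\Lambda,2e^{2+4|a|}\}$, the two cases together yield
\begin{equation}\label{E:final}
E(s)\le Ke^{-Ms}E(0),\qquad 0\le s\le\tau/h .
\end{equation}
The constants do not depend on $\nu$ or $\ell$, and $s\ge\sqrt\nu\,t$. Summing over $\ell\neq0$ proves Theorem \ref{T:main}.

\begin{proof}[Proof of Proposition \ref{P:window}]
For any smooth function $\chi$ of time alone, Lemma \ref{L:pq} gives
\begin{equation}\label{E:key}
D(\chi'p-\chi q)=(\chi''+2ib\chi\sin x)\,p ,
\end{equation}
because the two terms $\chi'q$ cancel. Parametrize the time interval $[s-1,s]$ by $r\in[0,1]$, and choose in turn
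\[
\chi=r^3-r^2\qquad\text{and}\qquad\chi=2r^3-3r^2 .
\]
In both cases $|\chi|\le1$, $|\chi''|\le6$, and $\chi'p-\chi q$ vanishes at $r=0$. At $r=1$ it equals $p(s)$ for the first choice and $q(s)$ for the second. Thus \eqref{E:duhamel} and \eqref{E:key} show that
\[
\max\{\|p(s)\|,\|q(s)\|\}\le(6+2|a|)\int_{s-1}^s\|p\| .
\]
By the Cauchy-Schwarz inequality and \eqref{E:loss},
\begin{equation}\label{E:pq}
\|p(s)\|^2+\|q(s)\|^2\le(6+2|a|)^2\left(\|f(s-1)\|^2-\|f(s)\|^2\right).
\end{equation}

It remains to bound $f$ by $p$ and $q$. Multiply the identity $1=2\cos^2x-(\sin x\cos x)'$ by $|f|^2$ and integrate by parts. As $h\le1$, this gives
\begin{align*}
\|f\|^2&=2\|(\cos x)f\|^2+2\Re\int_\T(\sin x\cos x)\,\bar f\,\partial_xf\,dx\\
&\le\frac{2h}{b^2}\|q\|^2+\frac{2}{|b|}\|p\|\,\|q\|\ \le\ \|p\|^2+\frac{3}{b^2}\|q\|^2 .
\end{align*}
Since $|b|\ge|a|e^{-\tau}$, we conclude that $E\le(2+3a^{-2}e^{2\tau})(\|p\|^2+\|q\|^2)$. Together with \eqref{E:pq}, this is \eqref{E:window}.
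\end{proof}

\section{Discussion}\label{S:discussion}

The proof gives slightly more than the theorem. By \eqref{E:final}, the $\ell$th mode decays at a rate proportional to $\sqrt{\nu|\ell|}$. By \eqref{E:long}, for $\nu^{-1/2}\le t\le\tau/\nu$ the norm $\|w^0\|_X$ may be replaced by the $L^2$ norm of the data. Improvements of this type are already known from the time-weighted functionals of \cite{WZ,CH}.

The exact cancellation $m_s=hm_{xx}$ in Lemma \ref{L:pq} is convenient but not essential. Suppose that $ae^{-\nu t}\sin x$ is replaced by a smooth real profile $U(x,t)$ such that $U_x$, $U_{xx}$, $U_{xxx}$ and $U_{xt}/\nu$ are bounded and $U_x^2+U_{xx}^2$ is bounded away from zero, uniformly in $\nu$. With $q=-i(\sgn\ell)h^{-1/2}U_xf$, one still has $Dp=q$, while $\|Dq\|\le C(\|p\|+h^{1/2}\|f\|)$. The new term is controlled by the dissipation $h\ell^2\|f\|^2$ in \eqref{E:energy}, which we had discarded. The last step of the proof then uses the identity
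\[
U_x^2+U_{xx}^2=U_x(U_x-U_{xxx})+(U_xU_{xx})_x ,
\]
which gives $\|f\|^2\le C\|q\|(\|p\|+h^{1/2}\|f\|)$, and so again $\|f\|^2\le C'(\|p\|^2+\|q\|^2)$.

Like the theorem of \cite{BW}, our result concerns \eqref{E:approx} and not the full linearization \eqref{E:full}. When the nonlocal term is kept, the advection operator no longer commutes with the analogue of $C^\ell$, and an additional term enters the equation for $q$. We do not know whether the present argument can be adapted to handle it, and we refer to \cite{IMM,WZ,WZZ} for that equation.

\end{document}
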